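\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\CMV}{{\mathcal C}}
\newcommand{\wM}{\widetilde M_p}
\newcommand{\wb}{\widetilde\beta}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The Sparseness Threshold for Quantum Intermittency]{The Sparseness Threshold for Quantum Intermittency of CMV Matrices, With and Without Time Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damanik, Erickson, Fillman, Hinkle, and Vu computed the time-averaged transport exponents of CMV matrices with high barriers at sites $L_j$, assuming that $\log L_{j+1}/\log L_j\to\infty$. We show that their formula holds as soon as the lower limit of this ratio is at least $1/\eta$, where $\eta$ is the barrier parameter. This condition is necessary if the barriers are lacunary or have random phases. For ratios with a limit in $(1,1/\eta)$, we find the smallest and the largest exponents over all choices of phases. At and above the threshold, we also compute the exponents without time averaging, which are in general different, and the Hausdorff dimension of the spectral measure.
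\end{abstract}

\maketitle

\section{Introduction}

A coined quantum walk on the half-line is, in a suitable basis, the iteration of a CMV matrix \cite{CGMV}. This connection has produced general bounds on the spreading of such walks \cite{AJS, DFO, DFV}, but few models whose anomalous transport exponents are known exactly. One such model, with sparse and high barriers, was solved by Damanik, Erickson, Fillman, Hinkle, and Vu \cite{DEFHV}. They followed Tcheremchantsev's analysis \cite{T} of the sparse Schr\"odinger operators studied in \cite{CM, JL}. Both \cite{DEFHV} and \cite{T} require extremely sparse barriers. Here we determine how much sparseness is needed, what happens with less, and what changes when the time average is removed.

Let us describe the model. Given $\alpha_n\in\D$, $n\ge0$, put $\rho_n=(1-|\alpha_n|^2)^{1/2}$ and
\[
\Theta_n=\begin{pmatrix}\overline{\alpha_n}&\rho_n\\ \rho_n&-\alpha_n\end{pmatrix},\quad
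\mathcal L=\Theta_0\oplus\Theta_2\oplus\cdots,\quad
\mathcal M=1\oplus\Theta_1\oplus\Theta_3\oplus\cdots.
\]
The CMV matrix is $\CMV=\mathcal L\mathcal M$, and $\mu$ is its spectral measure for $\delta_0$. Fix $\eta\in(0,1)$, integers $1\le L_1<L_2<\cdots$, and phases $\omega=(\omega_j)$. Let
\begin{equation}\label{e:model}
\gamma=\frac{1-\eta}{\eta},\qquad \tau_j=L_j^{-\gamma},\qquad \alpha_{L_j}=r_j=e^{i\omega_j}\sqrt{1-\tau_j},
\end{equation}
and let all other $\alpha_n$ vanish. Probabilistic statements refer to independent $\omega_j$, uniform on $[0,2\pi)$. We measure sparseness by
\[
\sigma^-=\liminf_{j\to\infty}\frac{\log L_{j+1}}{\log L_j},\qquad
\sigma^+=\limsup_{j\to\infty}\frac{\log L_{j+1}}{\log L_j},
\]
and we call $(L_j)$ \emph{lacunary} if $\liminf L_{j+1}/L_j>1$.

With $a(n,t)=|\langle\delta_n,\CMV^t\delta_0\rangle|^2$ and $p>0$, the moments and their time averages are
\[
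M_p(t)=\sum_{n\ge0}(n^p+1)a(n,t),\qquad \wM(T)=(1-e^{-2/T})\sum_{t\ge0}e^{-2t/T}M_p(t).
\]
The transport exponents $\beta^+(p)$ and $\beta^-(p)$ are the upper and lower limits of $\log M_p(t)/(p\log t)$ as $t\to\infty$. Using $\wM$ instead defines $\wb^\pm(p)$. The main theorem of \cite{DEFHV} states that
\begin{equation}\label{e:formula}
\wb^-(p)=\frac{p+1}{p+1/\eta},\qquad \wb^+(p)=1\qquad\text{for all }p>0,
\end{equation}
provided that $\omega=0$ and $\nu_N=\log(L_1\cdots L_{N-1})/\log L_N$ tends to zero. The latter condition is equivalent to $\sigma^-=\infty$. Our main result replaces it by the optimal one.

\begin{theorem}\label{t:main}
For every increasing sequence $(L_j)$, the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\sigma^-\ge1/\eta$;
\item \eqref{e:formula} holds for every $\omega$;
\item \eqref{e:formula} holds with positive probability.
\end{enumerate}
If $(L_j)$ is lacunary, they are also equivalent to:
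\begin{enumerate}
\item[\rm(d)] \eqref{e:formula} holds for at least one $\omega$.
\end{enumerate}
\end{theorem}

Lacunarity cannot be omitted from the last assertion, even for $\omega=0$; see Proposition~\ref{p:example}.

Below the threshold, the cavities between barriers can resonate with each other, and the moduli $|\alpha_n|$ no longer determine the exponents. The next theorem gives the best possible bounds. For $1<\sigma<1/\eta$, put $\kappa=\frac{\gamma}{\sigma-1}-1>0$ and
\begin{gather*}
\chi(u)=\big(u/\eta+\min(1,\sigma u)-2\big)_+,\\
\Phi_p(x)=\max_{i\ge0}\Big[\min(1,x\sigma^{1-i})-\frac1p\sum_{k\ge i}\chi(x\sigma^{-k})\Big].
\end{gather*}
Since $\chi$ vanishes near zero, only finitely many terms matter. Thus $\Phi_p$ is positive, continuous, and piecewise linear on $[1/\sigma,1]$.

\begin{theorem}\label{t:below}
Suppose $\sigma^-=\sigma^+=\sigma\in(1,1/\eta)$. For all $\omega$ and all $p>0$,
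\begin{gather*}
\Big(1-\frac\kappa p\Big)_+\frac{p+1}{p+1/\eta}\le\wb^-(p)\le\min_{[1/\sigma,1]}\Phi_p,\\
\Big(1-\frac\kappa p\Big)_+\le\wb^+(p)\le\max_{[1/\sigma,1]}\Phi_p.
\end{gather*}
Almost surely, both lower bounds are equalities for all $p$. For some $\omega$, both upper bounds are equalities for all $p$. If instead $\sigma^+=1$, then almost surely every $M_p$ is bounded.
\end{theorem}

The time average in \eqref{e:formula} hides the fact that most of the wave packet returns close to the origin after its first reflection from a barrier.

\begin{theorem}\label{t:unav}
Suppose $\sigma^-\ge1/\eta$. For all $\omega$ and all $p>0$, we have $\beta^+(p)=1$ and
\[
\beta^-(p)=\min\left\{\frac{p+1}{p+1/\eta},\ \max\Big\{1-\frac\gamma p,\ \frac1{\eta\sigma^+}\Big\}\right\}.
\]
If in addition $\sigma^+>1/\eta$, then $\limsup_{t\to\infty}M_p(t)/(2t)^p=1$.
\end{theorem}

Finally, $\mu$ was shown in \cite{DEFHV} to have dimension $\eta$ when $\nu_N\to0$. Unlike \eqref{e:formula}, this does not persist down to the threshold.

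\begin{theorem}\label{t:dim}
If $\sigma^-\ge1/\eta$, then for all $\omega$, the measure $\mu$ has exact Hausdorff dimension $\eta-(1-\eta)\limsup\nu_N$.
\end{theorem}

In the setting of \cite{DEFHV} we obtain $\beta^-(p)=(1-\gamma/p)_+$. This vanishes for small $p$ although $\mu$ has positive dimension, so the lower bound for $\wb^-$ by the dimension \cite{DFV} fails for $\beta^-$. At the other extreme, $\sigma^\pm=1/\eta$, formula \eqref{e:formula} holds while $\mu$ has dimension zero.

Some questions below the threshold are left open. There we do not compute $\beta^-$, nor $\wb^\pm$ for prescribed phases such as $\omega=0$ or for sequences with $\sigma^-<\sigma^+$.

\subsection{Quantum Walks on the Half-Line}

Consider the walk $U$ whose coin at the site $n\ge1$ is $\left(\begin{smallmatrix}\rho_{2n-1}&-\alpha_{2n-1}\\ \overline{\alpha_{2n-1}}&\rho_{2n-1}\end{smallmatrix}\right)$, with reflectors at sites $n_j$ given by \eqref{e:model} and $L_j=2n_j-1$. Its matrix is $\CMV$, the site $n$ corresponding to the indices $2n-1$ and $2n$; see \cite[Section~1.1]{DEFHV}. Passing from $n_j$ to $L_j$ affects neither $\sigma^\pm$, nor lacunarity, nor the exponents. Hence we have the following.

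\begin{coro}
The statements about exponents in Theorems~\ref{t:main}--\ref{t:unav} hold for $U$ and the initial state $\psi$ at the origin. If $\sigma^-\ge1/\eta$ and $\sigma^+>1/\eta$, then $\limsup\|XU^t\psi\|/t=1$, where $X$ is the position operator.
\end{coro}

Abdul-Rahman, Jackson, and Salah \cite[Section~2.2]{AJS} observe that neither their results nor those of \cite{DEFHV} decide whether the maximal velocity of the walk in \cite{DEFHV} vanishes. By the corollary, it is as large as possible.

\medskip

Section~\ref{s:bg} collects the tools. Section~\ref{s:lower} contains the lower bounds, and Section~\ref{s:upper} contains the upper bounds and the proofs of Theorems~\ref{t:main}--\ref{t:unav}. Theorem~\ref{t:dim} is proved in Appendix~\ref{s:dim}.

\section{Background and Preliminary Estimates}\label{s:bg}

Positive constants $c,C$ may depend on $\eta$, $(L_j)$, $p$, and an auxiliary parameter $\varepsilon$. We write $\asymp$ for equality up to such constants. Put $L_0=-1$, $\ell_j=L_j-L_{j-1}$, and
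\[
s_*=\frac{p+1/\eta}{p+1}\in(1,1/\eta),\qquad P(R,t)=\sum_{n>R}a(n,t).
\]

\subsection{Half Steps}

Let $\psi_{2t}=\CMV^t\delta_0$ and $\psi_{2t+1}=\mathcal M\psi_{2t}$. Then $\psi_{s+1}(0)=\psi_s(0)$ for even $s$, and
\begin{equation}\label{e:step}
\begin{pmatrix}\psi_{s+1}(n)\\ \psi_{s+1}(n+1)\end{pmatrix}=\Theta_n\begin{pmatrix}\psi_s(n)\\ \psi_s(n+1)\end{pmatrix}\qquad\text{if $n+s$ is odd}.
\end{equation}
Between barriers, amplitudes with $n+s$ odd move one site to the right per half step, and the others move to the left. Put $Q(R,s)=\sum_{n>R}|\psi_s(n)|^2$. Since $\mathcal L$ and $\mathcal M$ are tridiagonal, $Q(R,s)\le P(R-1,\lfloor s/2\rfloor)$ and $P(2t,t)=0$. Hence all exponents are at most $1$, and
\begin{equation}\label{e:trivial}
M_p(t)\le1+R^p+(2t)^pP(R,t),\qquad \wM(T)\le C+\max_{t\le T\log^2T}M_p(t).
\end{equation}

\subsection{Orthogonal Polynomials}

We use the following standard facts \cite[Sections~1.5, 1.7, 4.2]{S}. The orthonormal polynomials $\varphi_n$ of $\mu$ have their zeros in $\D$. With $\varphi_n^*(z)=z^n\overline{\varphi_n(1/\bar z)}$, they satisfy
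\begin{equation}\label{e:szego}
\rho_n\varphi_{n+1}=z\varphi_n-\overline{\alpha_n}\varphi_n^*,\qquad \rho_n\varphi_{n+1}^*=\varphi_n^*-\alpha_nz\varphi_n.
\end{equation}
The measures $\mu$ and $|\varphi_n^*|^{-2}\frac{d\theta}{2\pi}$ give the same integrals on $\mathcal P_n=\operatorname{span}\{z^k:|k|\le n\}$. The spectral representation maps $\delta_n$ to a function of modulus $|\varphi_n|$ on $\partial\D$, and it maps $\operatorname{span}\{\delta_0,\dots,\delta_{2R}\}$ onto $\mathcal P_R$.

Put $y_j=1/\varphi_{L_j+1}^*$, and define finite Blaschke products $b_j=\varphi_{L_j+1}y_j$ and $B_j=z^{\ell_j}b_{j-1}$. Then $y_0=b_0=1$ and
\begin{equation}\label{e:rec}
y_j=\frac{\sqrt{\tau_j}\,y_{j-1}}{1-r_jB_j},\qquad b_j=\frac{B_j-\overline{r_j}}{1-r_jB_j}.
\end{equation}
On $\partial\D$, let $\Gamma_j=\tau_j|1-r_jB_j|^{-2}\in[\tau_j/4,4/\tau_j]$, $w_j=|y_j|^2=\Gamma_1\cdots\Gamma_j$, and $d\mu_j=w_j\frac{d\theta}{2\pi}$. Since $\varphi_n^*$ does not change between barriers,
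\begin{equation}\label{e:match}
\int f\,d\mu=\int f\,d\mu_j\qquad\text{for }f\in\mathcal P_{L_{j+1}}.
\end{equation}

Norms of functions are taken in $L^2(\frac{d\theta}{2\pi})$. On $\partial\D$, the functions
\begin{equation}\label{e:neg}
\overline{B_j}\,y_{j-1}=z^{-L_j-1}\overline{y_{j-1}},\qquad \overline{b_j}\,y_j=z^{-L_j-1}\overline{y_j}
\end{equation}
have only negative frequencies. Thus the functions $B_j^ky_{j-1}$, $k\ge0$, are orthonormal. Equivalently, $B_j$ is uniformly distributed on $\partial\D$ under $\mu_{j-1}$, that is,
\begin{equation}\label{e:unif}
\sum_{B_j(z)=\lambda}\frac{w_{j-1}(z)}{|B_j'(z)|}=1\qquad\text{for all }\lambda\in\partial\D.
\end{equation}

Outside probabilities are prediction errors:
\begin{equation}\label{e:predict}
P(2R,t)=\min_{q\in\mathcal P_R}\int|z^t-q|^2\,d\mu.
\end{equation}
The next lemma is the classical formula for prediction several steps ahead. Let $[f]_m$ be the sum of the Taylor terms of $f$ of degree less than $m$, and let $Y_N(m)=\|[y_N]_m\|^2$.

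\begin{lemma}\label{l:predict}
For integers $0\le R<t$, we have $\min_{q\in\mathcal P_R}\int|z^t-q|^2d\mu_N\ge Y_N(t-R)$, with equality if $2R\ge L_N$.
\end{lemma}

\begin{proof}
The integral is $\|(z^t-q)\overline{y_N}\|^2$, and the part of $(z^t-q)\overline{y_N}$ with frequencies above $R$ is $f=z^t\overline{[y_N]_{t-R}}$. Equality holds for $q=z^t-f/\overline{y_N}=(z^t\overline{y_N}-f)/\overline{y_N}$. These two expressions show that the frequencies of $q$ lie in $[R-L_N,R]$.
\end{proof}

\subsection{Delay Times}

On $\partial\D$, the modulus of the derivative of a Blaschke product is the derivative of its argument. Hence
\begin{equation}\label{e:deriv}
|B_j'|=\ell_j+|b_{j-1}'|,\qquad |b_j'|=\Gamma_j|B_j'|.
\end{equation}
Define $D_0=0$, $E_j=\ell_j+D_{j-1}$, and $D_j=8E_j/\tau_j$. Then $\ell_j\le|B_j'|\le E_j$ and $|b_j'|\le D_j$ on $\partial\D$, and
\[
D_N=\sum_{k=1}^N\ell_k\prod_{j=k}^N\frac8{\tau_j}.
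\]
If $\sigma^->1$, then $\ell_N\sim L_N$, $N=O(\log\log L_N)$, and $\sum_{j\le N}\log L_j=O(\log L_N)$. In particular $\prod_{j\le N}L_j^{o(1)}=L_N^{o(1)}$. If $\sigma^-\ge1/\eta$, then $8/\tau_j\le L_j^{o(1)}L_{j+1}/L_j$, and telescoping gives
\begin{equation}\label{e:Dabove}
E_N=L_N^{1+o(1)},\qquad D_N=L_N^{1/\eta+o(1)}.
\end{equation}
If $\sigma^\pm=\sigma\in(1,1/\eta)$, then $\prod_{j<k}\tau_j=L_k^{-1-\kappa+o(1)}$. So $\ell_k\prod_{j<k}\tau_j$ is bounded, and
\begin{equation}\label{e:Dbelow}
D_N=L_{N+1}^{1+\kappa+o(1)}=L_N^{\kappa+1/\eta+o(1)}.
\end{equation}

\begin{lemma}\label{l:blaschke}
Let $B$ be a nonconstant finite Blaschke product with $|B'|\le E$ on $\partial\D$.
\begin{enumerate}[\rm(i)]
\item We have $B(e^{i\theta})=e^{i\phi(\theta)}$, where $\phi$ is holomorphic for $|\operatorname{Im}\theta|\le c/E$ and satisfies $|\phi'|\le CE$, $|\phi''|\le CE^2$ there.
\item If $|\lambda|=1$ and $0\le x\le1$, then $|B(x\lambda)-B(\lambda)|\le2(1-x)|B'(\lambda)|$.
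\end{enumerate}
\end{lemma}

\begin{proof}
If $z_i$ are the zeros and $z=e^{i\theta}$, then $\phi'=\sum_i\frac{(1-|z_i|^2)z}{(z-z_i)(1-\overline{z_i}z)}$. The terms are positive on $\partial\D$, which forces $1-|z_i|\ge1/E$. Moving $z$ off the circle by at most $1/(2E)$ changes their moduli by bounded factors. This and Cauchy's estimate give (i). It suffices to check (ii) for a single factor, where it follows from $|1-u|\le2|1-xu|$ for $|u|\le1$.
\end{proof}

\section{Lower Bounds}\label{s:lower}

We prove two bounds for time averages and two for fixed times. The first is a time-domain counterpart of the transfer matrix bounds in \cite{DFO, GKT}. It compares a distant site with every site to its left, and not just with the origin.

\begin{lemma}\label{l:side}
Suppose $\sigma^->1$. For large $N$ and $L_N\le T\le L_{N+1}$,
\[
\wM(T)\ge cL_N^p\min(1,L_N/D_{N-1})+cT^p\min(1,T/D_N).
\]
\end{lemma}

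\begin{proof}
For $n+s$ odd, \eqref{e:step} can be rewritten as
\[
\begin{pmatrix}\psi_s(n)\\ \psi_{s+1}(n)\end{pmatrix}=\frac1{\rho_n}\begin{pmatrix}1&\alpha_n\\ \overline{\alpha_n}&1\end{pmatrix}\begin{pmatrix}\psi_{s+1}(n+1)\\ \psi_s(n+1)\end{pmatrix}.
\]
The squared norm of this matrix is $1$ off the barriers and at most $4/\tau_j$ at $L_j$. Let $S(n,J)=\sum_{s\in J}|\psi_s(n)|^2$ for an interval $J$ of positive integers. Then $S(n,J)$ is at most this squared norm times $S(n+1,J')$, where $J'$ is $J$ enlarged by one on each side.

Let $R\le T$ be an integer with $L_k\le R\le L_{k+1}/2$, and put $J=[3T,5T]$, $J^*=[T,7T]$. For $m\le R<n\le2R$, iteration gives
\[
S(m,J)\le S(n,J^*)\prod_{m\le L_j\le L_k}\frac4{\tau_j}.
\]
Summing over $m$ and averaging over $n$, we find
\[
\sum_{s\in J}(1-Q(R,s))\le\frac{D_k+R}{R}\sum_{s\in J^*}Q(R,s).
\]
Thus $\sum_{s\in J^*}Q(R,s)\ge cTR/(D_k+R)$, and so $\wM(T)\ge cR^p\min(1,R/D_k)$. Apply this with $k=N-1$, $R=\lfloor L_N/2\rfloor$, and with $k=N$, $R=\max(L_N,\lfloor T/2\rfloor)$.
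\end{proof}

The second bound detects a resonance at a single energy.

\begin{lemma}\label{l:energy}
Suppose $\ell_j\ge L_j/3$ and $m=\min(T,\ell_{j+1})\ge L_j$. If $|z|=e^{-2/T}$, then
\begin{align}
\wM(T)&\ge c\,m^{p+1}T^{-2}|y_j(z)|^2,\label{e:en1}\\
\wM(T)&\ge cL_j^pT^{-2}|y_{j-1}(z)|^2\Big(\frac{|1-r_jB_j(z)|^2}{L_j}+\frac{\tau_j}{m}\Big)^{-1}.\label{e:en2}
\end{align}
\end{lemma}

\begin{proof}
Let $\zeta^2=z$. Let $u_n$ and $v_n$ be the sums of $\overline{\psi_s(n)}\zeta^s$ over $s\ge1$ with $n+s$ odd and even, respectively. By \eqref{e:step},
\[
u_0=\zeta(1+v_0),\quad v_n=\zeta(\alpha_nu_n+\rho_nv_{n+1}),\quad u_{n+1}=\zeta(\rho_nu_n-\overline{\alpha_n}v_{n+1}).
\]
Induction with \eqref{e:szego} gives $\varphi_n^*(z)u_n-\zeta\varphi_n(z)v_n=\zeta^{n+1}$. Writing $L=L_j$ and taking $n=L+1$ and $n=L$, we obtain
\begin{equation}\label{e:wronsk}
\begin{aligned}
u_{L+1}-\zeta b_jv_{L+1}&=\zeta^{L+2}y_j,\\
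(1-r_jB_j)u_L-\sqrt{\tau_j}B_jv_{L+1}&=\zeta^{L+1}y_{j-1}.
\end{aligned}
\end{equation}
Put $A(n)=T^{-1}\sum_se^{-s/T}|\psi_s(n)|^2$. Then $\sum n^pA(n)\le C\wM(T)$, and Cauchy--Schwarz gives $|u_n|^2+|v_n|^2\le CT^2A(n)$. If $n\ge1$ and $\alpha_n=0$, then $A(n)$ and $A(n+1)$ agree up to a factor $e^{1/T}$. Therefore
\[
L^{p+1}A(L)+m^{p+1}A(L+1)\le C\wM(T).
\]
Insert these bounds in \eqref{e:wronsk}, and use $|\zeta|^{L+2}\ge c$ and $m\ge L$.
\end{proof}

We turn to fixed times, beginning with the mass that has passed the last barrier.

\begin{lemma}\label{l:front}
For all $N\ge0$ and $m\ge1$, we have $Y_N(m)\ge1-D_N/m$ and $Y_N(m)\ge\frac1{16}\min(1,m/D_N)$. Consequently,
\begin{equation}\label{e:front}
M_p(t)\ge ct^p\min(1,t/D_N)\qquad\text{for }1\le t\le L_{N+1}/2.
\end{equation}
\end{lemma}

\begin{proof}
We use a Bernstein-type inequality for model spaces. Let $g$ be holomorphic on $\overline\D$, and let $B$ be a finite Blaschke product such that $\overline Bg$ has only negative frequencies. Then
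\[
0\ge\langle\overline Bg,-i\partial_\theta(\overline Bg)\rangle=\sum_ss|\hat g(s)|^2-\int|B'||g|^2\frac{d\theta}{2\pi},
\]
so Markov's inequality gives
\begin{equation}\label{e:markov}
\|[g]_m\|^2\ge(1-\|B'\|_\infty/m)\|g\|^2.
\end{equation}
By \eqref{e:neg}, this applies to $g=y_N$ and $B=b_N$, which proves the first bound.

For the second, we use induction, the case $N=0$ being trivial. For $K\ge1$ let $g=\sum_{k<K}(r_NB_N)^ky_{N-1}$. Then $\sqrt{\tau_N}\,g=(1-(r_NB_N)^K)y_N$, whence
\[
\tau_N\|[g]_m\|^2\le4Y_N(m).
\]
If $m<2E_N$, take $K=1$ to get
\[
Y_N(m)\ge\frac{\tau_N}4Y_{N-1}(m)\ge\frac{\tau_N}{64}\cdot\frac m{2E_N}=\frac m{16D_N}.
\]
Otherwise take $K=\lfloor m/(2E_N)\rfloor$ and apply \eqref{e:markov} with $B=B_N^K$. By orthonormality, $\tau_N\|g\|^2=1-(1-\tau_N)^K\ge\frac12\min(1,K\tau_N)$. Hence $Y_N(m)\ge\frac1{16}\min(1,K\tau_N)$, and $K\tau_N\ge m/D_N$.

Finally, \eqref{e:front} follows from \eqref{e:match}, \eqref{e:predict}, and Lemma~\ref{l:predict} with $R=\lfloor t/2\rfloor$.
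\end{proof}

The last bound concerns the mass that is still trapped. Each round trip broadens the packet by about $D_{N-1}$, and we must exclude that it later refocuses. We do so by differencing in the manner of Weyl and van der Corput.

\begin{prop}\label{p:disp}
Suppose $\sigma^-\ge1/\eta$. Uniformly for $L_N/2\le t\le L_N^{s_*}$,
\[
M_p(t)\ge L_N^{-o(1)}G^p,\qquad\text{where }G=\min\big(L_N,\ tL_{N-1}^{1/\eta}/L_N\big).
\]
\end{prop}

\begin{proof}
Put $j=N-1$, $\Lambda=L_j$, $\tau=\tau_j$, and $D=\Lambda^{1/\eta}=\Lambda/\tau$. Fix $0<\varepsilon<\gamma/20$ and let $H=\Lambda^\varepsilon$. In this proof, $\lesssim$ and $\approx$ allow factors $\Lambda^{o(1)}$, and functions on $\partial\D$ are regarded as functions of $\theta$. Note that $D\lesssim G$. Let $R=\lfloor G/H^8\rfloor$, so that $\Lambda^{1+\gamma/2}\le R\le L_N/2$ and $t+R\le L_{N+1}$ for large $N$. As $\varepsilon$ is arbitrary, it suffices to show that $P(2R,t)\ge cH^{-3}$. Let $q$ be the minimizer in \eqref{e:predict}. By \eqref{e:match},
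\[
\int|z^t-q|^2d\mu_N=P(2R,t),\qquad \int|q|^2d\mu_j\le1.
\]

Write $r_jB_j=|r_j|e^{i\phi}$. By \eqref{e:Dabove}, $\phi'\approx\Lambda$ on the real line. We have $w_j=w_{j-1}\Pi(\phi)$, where
\[
\Pi(u)=\frac{\tau}{|1-|r_j|e^{iu}|^2}\asymp\frac{\tau}{\tau^2+\operatorname{dist}(u,2\pi\Z)^2}.
\]
Also $|(\log w_{j-1})'|\le\sum_{i<j}D_i\lesssim\Lambda$. Thus $w_{j-1}$ varies by a bounded factor over distances up to $X_0=\Lambda^{-1-\gamma/4}$.

\emph{Step 1: the derivative of $q$.} We claim that
\begin{equation}\label{e:bern}
\int|q'|^2d\mu_j\lesssim R(R+D).
\end{equation}
For $0<U\le1$, we have $\int_{u-U}^{u+U}\Pi\le CU(1+U/\tau)\Pi(u)$. This is clear if $\operatorname{dist}(u,2\pi\Z)\ge2U$. Otherwise, the integral is at most $C\min(1,U/\tau)$, while $\Pi(u)\ge c\tau/(\tau^2+U^2)$. It follows that
\[
\int_{-X}^Xw_j(\theta+x)\,dx\lesssim X(1+DX)w_j(\theta)\qquad\text{for }X\le X_0.
\]
Let $k_R(x)=R(1+R|x|)^{-n}$ with $n$ large and fixed. A dyadic decomposition gives $w_j*k_R\lesssim(1+D/R)w_j$. Here the range $|x|>X_0$ is negligible, since $RX_0\ge\Lambda^{\gamma/4}$ and $\max w_j/\min w_j\le\Lambda^C$. Choose a Schwartz function $k$ with $\hat k(\xi)=i\xi$ on $[-1,1]$. Then $q'=R^2\,q*k(R\,\cdot)$, so $|q'|^2\le CR^2\,|q|^2*k_R$. Integration against $w_j$ gives \eqref{e:bern}.

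\emph{Step 2: the phase near a resonance.} For each $\theta_0\in[0,2\pi)$ with $\phi(\theta_0)\in2\pi\Z$, put
\[
\Delta=H\tau/\phi'(\theta_0)\approx H/D,\qquad I=\theta_0+\Delta[1,6].
\]
By Lemma~\ref{l:blaschke}(i), $\phi(\theta_0+\Delta\xi)=\phi(\theta_0)+H\tau\xi(1+o(1))$, uniformly in $\theta_0$ and in complex $\xi$ with $\frac12<|\xi|<7$. So the arcs $I$ are disjoint, and $w_j\asymp w_{j-1}(\theta_0)/(H^2\tau)$ on $I$. By \eqref{e:unif},
\begin{equation}\label{e:mass}
\sum_I\mu_j(I)\asymp1/H.
\end{equation}
For the same $\xi$, \eqref{e:rec} gives
\[
-e^{i\omega_j}b_j=1-\frac{(1-|r_j|)(1+e^{i\phi})}{1-|r_j|e^{i\phi}}=\exp\Big(-\frac iH\big(\xi^{-1}+o(1)\big)\Big).
\]
Hence $B_N$ is a unimodular constant times $e^{iWv}$, where
\[
W=\ell_N\Delta,\qquad v=\xi-(HW)^{-1}\big(\xi^{-1}+o(1)\big).
\]
Since $\Lambda\le L_N^{\eta+o(1)}$, we have $W\ge L_N^{\varepsilon\eta-o(1)}$. The error term is holomorphic, so each of its derivatives is also $o(1)$ on $[1,6]$. We may therefore use $v\in[2,5]$ as a real coordinate on part of $I$. In this coordinate $\theta'(v)\sim\Delta$ and
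\[
F(v):=t\theta(v)=t\theta_0+t\Delta v+Kg(v),\qquad K=\frac{t}{\ell_NH}\ge\frac1{2H},
\]
where $g\to1/v$ together with each derivative. Moreover $d\mu_j\asymp\mu_j(I)\,dv$ and $d\mu_N\asymp\mu_j(I)\Gamma_N\,dv$. As a function of $v$, $\Gamma_N$ has period $h_0=2\pi/W$ and mean $1$.

\emph{Step 3: differencing.} Let $h$ be the least multiple of $h_0$ with $h\ge\min(1/2,1/K)$. Then $h\le1$, $Kh\ge c/H$, and
\begin{equation}\label{e:h}
h\Delta\le\Delta/K+2\pi/\ell_N\lesssim H^2/G.
\end{equation}
Fix $m\ge1$, independent of $N$ and $t$, such that $Kh_0^m\to0$. Let $h_1$ be the largest multiple of $h_0$ with $mh_1\le1$ and $Khh_1^m\le1/(m+1)!$. Then $h_1>0$, and $Khh_1^m\ge c/H$ because $2h_1$ violates one of the conditions. Write $\nabla_hF(v)=F(v+h)-F(v)$. For $v\in[2,3]$, the mean value theorem gives $v^*\in[2,5]$ with
\[
|\nabla_{h_1}^m\nabla_hF(v)|=Khh_1^m|g^{(m+1)}(v^*)|\in[c/H,1].
\]
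So one of the numbers $\nabla_hF(v+lh_1)$, $0\le l\le m$, has distance at least $c/H$ from $2\pi\Z$. By the periodicity of $\Gamma_N$,
\[
cH^{-2}\le\int_2^4|\nabla_he^{iF}|^2\,\Gamma_N\,dv.
\]
Now split $e^{iF}=(z^t-q)+q$. For the first part use periodicity again. For the second use Cauchy--Schwarz and the fact that $\Gamma_N$ has integral $h$ over any interval of length $h$. This yields
\[
cH^{-2}\le\int_2^5|z^t-q|^2\,\Gamma_N\,dv+(h\Delta)^2\int_2^5|q'(\theta(v))|^2\,dv.
\]
Multiply by $\mu_j(I)$ and sum over $I$. By \eqref{e:bern}, \eqref{e:mass}, and \eqref{e:h},
\[
cH^{-3}\le P(2R,t)+\Lambda^{o(1)}H^4G^{-2}R(R+D)\le P(2R,t)+\Lambda^{o(1)}H^{-4}.
\]
The last term is $o(H^{-3})$, which finishes the proof.
\end{proof}

\section{Upper Bounds and Proofs of the Main Results}\label{s:upper}

The first upper bound holds for all phases and allows for resonant tunneling.

\begin{lemma}\label{l:product}
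For all $j$ and $t$,
\[
P(L_j,t)\le\prod_{i=1}^j\min\big(1,\ \tau_i\lceil2t/\ell_i\rceil\lceil2t/\ell_{i+1}\rceil\big).
\]
\end{lemma}

\begin{proof}
Let $Q_j=\max_{s\le2t}Q(L_j,s)$, so that $Q_0=1$ and $Q_j\le Q_{j-1}$. Let $x_s=\psi_s(L_j)$ if $L_j+s$ is odd, and $x_s=0$ otherwise. For $0\le i<\ell_j$, the number $x_{s+i}$ is either $0$ or $\psi_s(L_j-i)$. Hence $\sum_{s<2t}|x_s|^2\le\lceil2t/\ell_j\rceil Q_{j-1}$.

The restriction $\psi_s^+$ of $\psi_s$ to $n>L_j$ satisfies $\psi_0^+=0$ and
\[
\psi_{s+1}^+=\mathcal W_s\psi_s^++\sqrt{\tau_j}\,x_s\delta_{L_j+1},
\]
where the contraction $\mathcal W_s$ is a compression of $\mathcal L$ or $\mathcal M$. The terms injected during $m\le\ell_{j+1}$ consecutive half steps move freely to the right and end up at distinct sites. Thus
\[
\|\psi_{s+m}^+\|\le\|\psi_s^+\|+\Big(\tau_j\sum_{0\le i<m}|x_{s+i}|^2\Big)^{1/2}.
\]
Sum over $\lceil2t/\ell_{j+1}\rceil$ blocks and apply Cauchy--Schwarz. This gives $Q_j\le\tau_j\lceil2t/\ell_j\rceil\lceil2t/\ell_{j+1}\rceil Q_{j-1}$.
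\end{proof}

For random phases we use averaging over rotations, a standard device for random Verblunsky coefficients; compare \cite[Chapter~12]{S} and \cite{KS}.

\begin{lemma}\label{l:random}
\begin{enumerate}[\rm(i)]
\item Let $Z_N=\int w_N^{-1/2}d\mu$. Then $a(n,t)\le Z_N^2$ for all $t$ and all $L_N<n\le L_{N+1}$, and
\[
\E Z_N\le\prod_{j\le N}\min\big(1,\ C\sqrt{\tau_j}\log(2/\tau_j)\big).
\]
\item For all $j,t\ge1$, we have $\E P(L_{j+1}+1,t)\le C\tau_j(1+t/\ell_j)^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $B_i$ depends only on $\omega_1,\dots,\omega_{i-1}$, and the average of $\Gamma_i$ over $\omega_i$ is $1$. Since $\mu_i\to\mu$ weakly, the conditional expectation of $\mu$ given $\omega_1,\dots,\omega_N$ is $\mu_N$.

(i) We have $|\langle\delta_n,\CMV^t\delta_0\rangle|\le\int|\varphi_n|\,d\mu=Z_N$, and
\[
\E Z_N=\E\int w_N^{1/2}\frac{d\theta}{2\pi}=\prod_{j\le N}\int_0^{2\pi}\frac{\sqrt{\tau_j}}{|1-|r_j|e^{iu}|}\frac{du}{2\pi}.
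\]
Each factor is at most $1$ by Cauchy--Schwarz, and at most $C\sqrt{\tau_j}\log(2/\tau_j)$ by direct integration.

(ii) Let $R=\lceil L_{j+1}/2\rceil$. We may assume $t>R$. Insert the minimizer for $\mu_{j+1}$ in \eqref{e:predict} and take expectations. By Lemma~\ref{l:predict},
\[
\E P(2R,t)\le\E Y_{j+1}(t-R)\le e^2\int\E|y_{j+1}(e^{i\theta-1/t})|^2\frac{d\theta}{2\pi}.
\]
At the point $e^{i\theta-1/t}$, put $X=|1-r_jB_j|^2$ and $u=1-|B_j|^2\ge1-e^{-2\ell_j/t}$. The average of $|y_{j+1}/y_{j-1}|^2$ over $\omega_{j+1}$ is
\[
\frac{\tau_j}X\cdot\frac{\tau_{j+1}}{1-|r_{j+1}B_{j+1}|^2}\le\tau_j\min(1/X,1/u),
\]
because the second denominator is at least $\tau_{j+1}$ and at least $1-|b_j|^2=\tau_ju/X$. Since $X\ge c\vartheta^2$, where $\vartheta\in[-\pi,\pi]$ is the argument of $r_jB_j$, the average over $\omega_j$ is at most $C\tau_ju^{-1/2}$. Integrate over $\theta$ and use $\|y_{j-1}\|=1$.
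\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Assume (a). By Lemma~\ref{l:side} and \eqref{e:Dabove}, for $L_N\le T\le L_{N+1}$,
\begin{equation}\label{e:lb}
\wM(T)\ge T^{-o(1)}\big(L_N^p+T^p\min(1,TL_N^{-1/\eta})\big).
\end{equation}
We optimize as in \cite{DEFHV, T}. The first term in the bracket is at least $T^{p/s_*}$ if $T\le L_N^{s_*}$, and the second is at least $T^{p/s_*}$ otherwise. So $\wb^-(p)\ge1/s_*$, and the choice $T=L_N$ gives $\wb^+(p)=1$. Next, the factor $i=N$ in Lemma~\ref{l:product} and \eqref{e:trivial} give
\begin{equation}\label{e:ub}
M_p(t)\le L_N^{p+o(1)}\qquad\text{for }t\le L_N^{s_*+o(1)},
\end{equation}
since $2t\le\ell_{N+1}$ for such $t$. Hence $\wb^-(p)\le1/s_*$. This proves (b), which implies (c) and (d).

Now suppose that (a) fails and $(L_j)$ is lacunary. Then $\ell_j\ge cL_j$, and there is $\delta>0$ with $L_{N-1}^{1/\eta}\ge L_N^{1+\delta}$ for infinitely many $N$. For these $N$, and for $t\le kL_N$ with $k\ge1$, the factors $i=N-1$ and $i=N$ in Lemma~\ref{l:product} give $P(L_N,t)\le Ck^4L_N^{-\gamma-\delta}$. So $\wM(T)\le L_N^{p+o(1)}$ at $T=L_N^{1+(\gamma+\delta)/(p+4)}$. Thus, for every $\omega$,
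\[
\wb^-(p)\le\frac{p+4}{p+4+\gamma+\delta}<\frac1{s_*}\qquad\text{if }(p+1)\delta>3\gamma.
\]
Hence (d) and (c) fail.

It remains to show that (c) fails if $(L_j)$ is not lacunary. Fix $p$ and let $T_j=L_j^{1+\gamma/(p+1/2)}$. We claim that
\begin{equation}\label{e:claim}
\E\wM(T_j)\le CL_j^p\qquad\text{for infinitely many }j.
\end{equation}
Let $m_i$ be the number of barriers in $(L_i/2,L_i]$. If $m_i$ is unbounded, then by Lemma~\ref{l:random}(i), for every $K$ there are infinitely many $j$ such that $\E a(n,t)\le\E\sqrt{a(n,t)}\le L_j^{-K}$ for all $t$ and all $n>L_j$. Taking $K$ large gives \eqref{e:claim}. If $m_i$ is bounded, consider any of the infinitely many $i$ with $L_{i+1}\le2L_i$. Some $L_j\in(L_i/2,L_i]$ has $\ell_j\ge cL_j$, and then $L_{j+1}\le4L_j$. For such $j$, \eqref{e:claim} follows from Lemma~\ref{l:random}(ii). By \eqref{e:claim} and Fatou's lemma, almost surely
\[
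\wb^-(p)\le\frac{p+1/2}{p+1/2+\gamma}<\frac1{s_*}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:below}]
Let $L_N\le T\le L_{N+1}$. Lemma~\ref{l:side} and \eqref{e:Dbelow} give, for every $\omega$,
\begin{equation}\label{e:low}
\wM(T)\ge T^{-o(1)}\big(1+L_N^{p-\kappa}+T^{p+1}L_N^{-\kappa-1/\eta}\big).
\end{equation}
By Borel--Cantelli, almost surely $Z_j\le j^2\,\E Z_j$ for large $j$. On this event $Z_j^2\le L_{j+1}^{-1-\kappa+o(1)}$. Moreover,
\begin{equation}\label{e:Zsum}
M_p(t)\le C+\sum_{L_j<2t}\min(2t,L_{j+1})^{p+1}Z_j^2.
\end{equation}
For $t\le T\log^2T$, only $j\le N+1$ occur, so \eqref{e:trivial} shows that \eqref{e:low} is an equality up to a factor $T^{o(1)}$. If $p\le\kappa$, the right side of \eqref{e:low} is $T^{o(1)}$. If $p>\kappa$ and $T=L_N^s$, then $s$ ranges over $[1,\sigma+o(1)]$, and the right side is $T^{pf(s)+o(1)}$ with
\[
f(s)=\frac{\max\{p-\kappa,\ s(p+1)-\kappa-1/\eta\}}{ps}.
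\]
On $[1,\sigma]$, this function has its minimum $(1-\kappa/p)/s_*$ at $s_*$ and its maximum $1-\kappa/p$ at the endpoints. This proves the assertions about the lower bounds. If $\sigma^+=1$, then almost surely $Z_j$ decays faster than any power of $L_{j+1}$, so \eqref{e:Zsum} is bounded.

For the upper bounds, put $m_j=\min(T,L_{j+1})$ and
\[
\pi_j=\min\Big(1,\frac{\tau_jT^2}{L_jm_j}\Big),\qquad \Sigma(T)=\max_{1\le j\le N}m_j^p\,\pi_1\cdots\pi_j.
\]
We have
\[
M_p(t)\le C+\sum_{j<N}L_{j+1}^pP(L_j,t)+(2t)^pP(L_N,t).
\]
Since $(C\log^4T)^N=T^{o(1)}$, Lemma~\ref{l:product} and \eqref{e:trivial} give $\wM(T)\le T^{o(1)}\Sigma(T)$. With $x=\log L_N/\log T$, we have $\pi_{N-k}=T^{-\chi(x\sigma^{-k})+o(1)}$ for fixed $k$, and $\pi_{N-k}=1$ once $k$ exceeds a constant. Hence $\Sigma(T)=T^{p\Phi_p(x)+o(1)}$. As $x$ ranges over $[1/\sigma+o(1),1]$, the upper bounds follow.

It remains to find $\omega$ with $\wM(T)\ge T^{-o(1)}\Sigma(T)$. As $\omega_j$ varies, $\Gamma_j(1)$ takes every value in $[1,1/\tau_j]$. Since $\sigma<1/\eta$, we can choose the phases successively so that $\Gamma_j(1)=L_{j+1}/L_j$ for all large $j$. Then $|B_j'(1)|\le CjL_j$ by \eqref{e:deriv}. At $z=e^{-2/T}$, Lemma~\ref{l:blaschke}(ii) gives
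\begin{equation}\label{e:tuned}
|1-r_jB_j(z)|^2\le Cj^2\big(\tau_jL_j/L_{j+1}+L_j^2/T^2\big).
\end{equation}
By \eqref{e:rec}, $|y_j(z)/y_{j-1}(z)|^2\ge cj^{-2}\pi_jm_j/L_j$, and therefore
\[
|y_j(z)|^2\ge T^{-o(1)}m_j\,\pi_1\cdots\pi_j\qquad\text{for }j\le N.
\]
Let $j$ be the largest index at which $\Sigma(T)$ is attained. If $j=N$, then \eqref{e:en1} gives the required bound. If $j<N$, then $\pi_{j+1}<1$. So $j$ is large and $\tau_{j+1}/m_{j+1}<L_{j+1}/T^2$. By \eqref{e:tuned}, the bracket in \eqref{e:en2} for the index $j+1$ is at most $Cj^2L_{j+1}/T^2$. Hence $\wM(T)\ge T^{-o(1)}L_{j+1}^{p-1}|y_j(z)|^2\ge T^{-o(1)}\Sigma(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:unav}]
Put $d=1/(\eta\sigma^+)\in[0,1]$. By \eqref{e:ub}, $\beta^-(p)\le1/s_*$. Next take $t=\ell_N$. Then
\[
\int\big|z^t-\overline{r_Nb_{N-1}}\big|^2d\mu_N=\int|B_N-\overline{r_N}|^2\,\Gamma_N\,d\mu_{N-1}=\tau_N.
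\]
By Lemma~\ref{l:blaschke}(i), the $k$th Taylor coefficient of $b_{N-1}$ is $O(e^{-ck/D_{N-1}})$. So with $R=\lceil D_{N-1}\log^2L_N\rceil\le L_N^{1+o(1)}$, we have $|b_{N-1}-[b_{N-1}]_R|\le\sqrt{\tau_N}$ on $\partial\D$ for large $N$. Now \eqref{e:match} and \eqref{e:predict} give $P(2R,t)\le4\tau_N$, and hence
\[
M_p(\ell_N)\le L_N^{o(1)}\big(L_{N-1}^{p/\eta}+L_N^{p-\gamma}\big).
\]
Thus $\beta^-(p)\le\max(d,1-\gamma/p)$.

For the lower bound, let $L_N/2\le t\le L_{N+1}/2$. If $t\ge L_N^{s_*}$, then \eqref{e:front} gives $M_p(t)\ge t^{p/s_*-o(1)}$. If $t\le L_N^{s_*}$, it gives $M_p(t)\ge t^{p-\gamma-o(1)}$. In this range Proposition~\ref{p:disp} also applies, with
\[
G\ge\min\big(L_N,\ tL_N^{d-1-o(1)}\big)\ge t^{\min(1/s_*,d)-o(1)}.
\]
Together these bounds prove the formula for $\beta^-(p)$.

Finally, let $t=\lfloor L_{N+1}/2\rfloor$. Then \eqref{e:front} and \eqref{e:Dabove} give $\beta^+(p)=1$. If $\sigma^+>1/\eta$, then $t/D_N\to\infty$ along a subsequence. Along it, $R=t-\lceil\sqrt{tD_N}\rceil\sim t$, and Lemmas~\ref{l:predict} and~\ref{l:front} give $P(2R,t)\ge Y_N(t-R)\to1$. So $M_p(t)/(2t)^p\to1$.
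\end{proof}

We close the section by showing that (d) does not imply (a) in general. The reason is that two adjacent barriers are almost transparent near $z=-1$.

\begin{prop}\label{p:example}
Let $\eta\ge1/2$, let $K_1$ be a large integer, and let $K_{k+1}=\lceil K_k^{1/\eta}\rceil$. Place barriers at $K_k-1$, $K_k$, and $\Lambda_k=2K_k+1$ for all $k$, and take $\omega=0$. Then \eqref{e:formula} holds, although $\sigma^-=1$.
\end{prop}

\begin{proof}
Note that $\gamma\le1$. As the coefficients are real, $B_j(-1)=(-1)^{L_j+1}$. So $\Gamma_j(-1)\asymp1/\tau_j$ for odd $L_j$, and $\Gamma_j(-1)\asymp\tau_j$ for even $L_j$. Let $d_k$ be the value of $|B_j'(-1)|$ for $L_j=\Lambda_k$. Three applications of \eqref{e:deriv} give $d_k\le C(K_k+K_{k-1}^\gamma d_{k-1})$, whence $d_k\le C^kK_k$. At $z=-e^{-2/T}$, Lemma~\ref{l:blaschke}(ii) yields
\begin{equation}\label{e:ex}
|1-r_jB_j(z)|\le K_k^{-\gamma}+C^kK_k/T\qquad\text{if }L_j=\Lambda_k.
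\end{equation}
For $n=K_k-1$, \eqref{e:szego} gives
\[
\rho_n\rho_{n+1}\varphi_{n+2}^*=(1+\alpha_n\alpha_{n+1}z)\varphi_n^*-z(\alpha_n+\alpha_{n+1}z)\varphi_n.
\]
If $T\ge K_k$, both brackets are $O(K_k^{-\gamma})$, so $|\varphi_{n+2}^*(z)|\le C|\varphi_n^*(z)|$.

Now let $L_j=\Lambda_k\le T\le\Lambda_{k+1}$. By \eqref{e:ex}, each barrier $\Lambda_i$ with $i<k$ multiplies $|y(z)|^2$ by at least $C^{-i}K_i^\gamma\asymp C^{-i}K_{i+1}/K_i$. Hence $|y_{j-1}(z)|^2\ge K_k^{1-o(1)}$. Also $|1-r_jB_j(z)|\le K_k^{1+o(1)}/T$ and $\tau_j\le CK_k/T$. Lemma~\ref{l:energy} then gives
\[
\wM(T)\ge T^{-o(1)}\big(K_k^p+T^{p+1}K_k^{-1/\eta}\big),
\]
which is the analog of \eqref{e:lb}. The gaps next to $\Lambda_k$ have lengths comparable to $K_k$ and $K_k^{1/\eta}$, so \eqref{e:ub} holds with $\Lambda_k$ in place of $L_N$. These two bounds imply \eqref{e:formula} as before.
\end{proof}

\appendix

\section{The Dimension of the Spectral Measure}\label{s:dim}

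\begin{proof}[Proof of Theorem~\ref{t:dim}]
Let $d=\eta(1-\gamma\limsup\nu_N)$. Since $\sigma^-\ge1/\eta$, we have $\limsup\nu_N\le1/\gamma$, so $d\in[0,\eta]$.

Let $I$ be an arc with $1/L_{N+1}\le|I|\le1/L_N$. Majorize its indicator by $C|I|$ times a Fej\'er kernel of degree $\lfloor1/|I|\rfloor$. By \eqref{e:match}, $\mu(I)\le C|I|\max w_N$. Enlarging $I$ to length $1/L_N$ likewise gives $\mu(I)\le CL_N^{-1}\max w_{N-1}$. Since $\Gamma_j\le4/\tau_j$,
\[
\mu(I)\le L_N^{-d/\eta+o(1)}\min\big(1,|I|L_N^{1/\eta}\big)\le|I|^{d-o(1)}.
\]
Thus $\mu$ vanishes on sets of dimension less than $d$.

Conversely, fix a small $\varepsilon>0$ and let $f_j=\min(1,\tau_j^{\varepsilon-1}|1-r_jB_j|)$. As $B_j$ is uniformly distributed under $\mu_{j-1}$, we have $\int f_j\,d\mu_j\le C\tau_j^\varepsilon\log(2/\tau_j)$. The Lipschitz constant of $f_j$ is at most $\tau_j^\varepsilon D_j$. By Jackson's theorem, $f_j$ is uniformly within $C\tau_j^\varepsilon D_j/L_{j+1}$ of $\mathcal P_{L_{j+1}}$. So \eqref{e:match} and \eqref{e:Dabove} give $\int f_j\,d\mu\le\tau_j^{\varepsilon-o(1)}$, which is summable. By Borel--Cantelli, $\mu$ is supported on the union of the sets
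\[
S_J=\{z\in\partial\D:|1-r_jB_j(z)|<\tau_j^{1-\varepsilon}\text{ for all }j\ge J\}.
\]
Within distance $1/D_N$ of $S_J$, we have $|1-r_jB_j|\le2\tau_j^{1-\varepsilon}$ for $J\le j\le N$, and hence
\[
w_N\ge L_N^{(1-2\varepsilon)\gamma(1+\nu_N)-o(1)}.
\]
Since $w_N$ has mean $1$, the set $S_J$ is covered by at most $L_N^{1-\gamma\nu_N+C\varepsilon}$ arcs of length $2/D_N=L_N^{-1/\eta+o(1)}$ when $N$ is large. Therefore $\dim_{\mathrm H}S_J\le d+C\varepsilon$. Intersecting the resulting supports along a sequence $\varepsilon\to0$ gives a support of dimension $d$.
\end{proof}

\end{document}
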